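\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\ve=\varepsilon
\let\vp=\varphi
\let\ol=\overline
\newcommand{\lle}{\preccurlyeq}
\newcommand{\Av}{\mathbb{E}_\sigma}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bl}{\ol{\mathbf{n}}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mM}{\mathscr{M}}
\newcommand{\ssum}{\mathop{\sum\nolimits^*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Mixed moments without the Kuznetsov formula]{Mixed moments of twisted $L$-functions\\ without the Kuznetsov formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

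\begin{abstract}
We give a short proof of the asymptotic formula of Tang and Wu for the twisted mixed moment of $L(\frac12,f\otimes\chi)L(\frac12,\ol\chi)^2$ to an arbitrary admissible modulus, with the same exponents. The off-diagonal terms are bounded by the Cauchy--Schwarz inequality, the Hecke relations, Weil's bound and elementary counting. No spectral decomposition or Bessel function is used. We also correct the main term of the original statement, and restore the symmetry of its error term in the two twisting parameters.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Moments of twisted $L$-functions}
Mollification and amplification require moments with a power-saving error term. A basic example is the average of $L(\frac12,f\otimes\chi)\ol{L(\frac12,g\otimes\chi)}$ over the $\vp^*(q)$ primitive characters modulo $q\not\equiv2\pmod 4$, for two fixed eigenforms $f,g$ of level $1$. For two Eisenstein series this is the fourth moment of Dirichlet $L$-functions, evaluated by Young \cite{You} for primes and by Wu \cite{Wu} in general. For two cusp forms, see Blomer and Mili\'cevi\'c \cite{BM}, Kowalski, Michel and Sawin \cite{KMS}, and, for all moduli, \cite{MQW,Pas,BP}.

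We are concerned with the mixed case
\[
M_{f,E}(q;a,b)=\frac1{\vp^*(q)}\ssum_{\chi\bmod q}L(\tfrac12,f\otimes\chi)L(\tfrac12,\ol\chi)^2\chi(\ol ab),
\]
where $f$ is cuspidal. For prime $q$ and $a=b=1$, Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c \cite{BFKMM} obtained the exponent $1/68$ in the error term. Khan and Zhang \cite{KZ} reached $1/22$ for holomorphic forms and $5/152$ for Maa\ss\ forms. Tang and Wu \cite{TW} extended these exponents to all moduli and allowed twists. Our purpose is to prove their theorem by simpler means.

Suppose that the Hecke eigenvalues of $f$ satisfy $\lambda(n)\ll\tau(n)n^{\theta_f}$, and put
\begin{gather*}
\mathcal P(r)=\frac{L(1,f)^2}{\zeta(2)}\prod_{p\mid r}\Big(1-\frac{\lambda(p)}p+\frac1{p^2}\Big)^2\Big(1-\frac1{p^2}\Big)^{-1},\qquad
c_{a,b}=\sum_{k\mid(ab)^\infty}\frac{\lambda(ak)\tau(bk)}k,\\
\mR(a,b)=q^{-\frac1{20}}a^{\frac3{10}}+q^{-\frac{1-2\theta_f}{22+16\theta_f}}b^{\frac{3+2\theta_f}{11+8\theta_f}}.
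\end{gather*}
Let $\ve(f)$ be the root number of $f$. Set $\kappa_f=0$ if $f$ is holomorphic and $\kappa_f=\ve(f)$ if $f$ is a Maa\ss\ form.

\begin{theorem}\label{main}
Let $f$ be any holomorphic or Maa\ss\ Hecke cusp form of level $1$. Suppose that $q\not\equiv2\pmod4$, $1\le a,b\le q$ and $(a,b)=(ab,q)=1$. Then
\[
M_{f,E}(q;a,b)=\mathcal P(qab)\,\frac{c_{a,b}+\kappa_fc_{b,a}}{\sqrt{ab}}+O\big(q^\ve\mR(a,b)+q^\ve\mR(b,a)\big).
\]
If $a\le b$, the error term is $O(q^\ve\mR(a,b))$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{TW}, without the restriction on $\ve(f)$ and with three corrections.

(i) In \cite{TW} the exponents in the Euler product are printed as $1,-2$. They should be $2,-1$; see \eqref{euler}.

(ii) For holomorphic $f$, the characters with $\chi(-1)=-\ve(f)$ are discarded in \cite{TW}. By \eqref{halves} and \eqref{half} below, the remaining characters do give the numerator $\frac12(c_{a,b}+c_{b,a})$ stated there. But the discarded ones give $\frac12(c_{a,b}-c_{b,a})$, which for $a=p$ prime and $b=1$ is a nonzero multiple of $\lambda(p)-2$.

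(iii) In \cite[Section 3]{TW} the moment is split into two halves, which differ by the interchange of $a$ and $b$. The error term printed there, $q^\ve\mR(a,b)$, is the bound obtained for one half. We prove exactly this bound in \eqref{half}, and the other half adds $q^\ve\mR(b,a)$. The averages actually evaluated in \cite{TW} are symmetric in $a,b$, and with the labelling $a\le b$ we recover the printed error term as it stands. For $a>b$ the printed form asserts more. Neither the argument of \cite{TW} nor ours proves that, and we do not claim it.
\end{remark}

\begin{corollary}
For every $q\not\equiv2\pmod4$,
\[
M_{f,E}(q;1,1)=(1+\kappa_f)\mathcal P(q)+O\Big(q^{-\frac{1-2\theta_f}{22+16\theta_f}+\ve}\Big).
\]
\end{corollary}

The problem is to bound sums of $\lambda(m)\tau(n)$ over $bm\equiv\pm an\pmod d$, where $d\mid q$, $m\asymp M$ and $n\asymp N$. When $M$ and $N$ are not too far apart, \cite{TW} uses the Voronoi formula, the Kuznetsov formula at two cusps, and an analysis of Bessel transforms in two ranges. It also quotes from Gao, Wu and Zhao \cite{GWZ} a refined spectral large sieve and a bound for sums of Kloosterman sums. The unbalanced terms depend on further sections of \cite{GWZ} and on a theorem of Kerr, Shparlinski, Wu and Xi \cite{KSWX}. We replace all this by three steps.

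First, an identity for Hecke eigenvalues (Lemma \ref{cop}) removes the condition $(mn,q)=1$ while keeping the twists coprime to the modulus $d$. The Hecke operator $T_d$ is therefore self-adjoint at the level that arises, and oldforms need no attention.

Second, the balanced sum is the inner product of one automorphic function with $T_dBP$, where $P$ is a Poincar\'e series and $B=\sum_r\alpha_rT_r$. We have
\[
\|T_dBP\|^2=\langle T_d^2P,B^*BP\rangle\le\|T_d^2P\|\,\|B^*BP\|.
\]
Weil's bound controls the first norm, and a count of lattice points in a disc controls the second.

Third, in the unbalanced range we apply functional equations before averaging over $\chi$. No coprimality conditions then have to be removed, and a single lemma, proved below, covers both $M>N$ and $N>M$.

Several of the ideas are borrowed. The use of the Kirillov model for shifted convolution sums follows Blomer and Harcos \cite{BH}, who build on work of Motohashi and Venkatesh. The displayed inequality is an operator form of the device by which Blomer and Mili\'cevi\'c \cite{BM} avoid the Ramanujan conjecture. Norms of Poincar\'e series have been estimated through Weil's bound since Selberg and Kuznetsov, and the work of Grimmelt and Merikoski \cite{GM} on $\mathrm{SL}_2(\mathbb R)$ is related in spirit. Lemma \ref{bil} is a variant of the bound from \cite{KSWX}, and its counting argument goes back to Heath-Brown \cite{HB} and Cilleruelo and Garaev \cite{CG}. The final choice of ranges follows \cite{KZ,TW}.

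\subsection{Notation}
The number $\ve>0$ is arbitrarily small and may change from line to line. Constants may depend on $\ve$ and $f$, and $X\lle Y$ means $X\ll q^\ve Y$. We take $q$ large, and all parameters lie between fixed powers of $q$. Arithmetic functions vanish at non-integers.

A \emph{weight} is a smooth function supported in $[1/2,2]$. Our constants depend on a weight polynomially, through bounds for finitely many of its derivatives. We may therefore separate variables by Mellin inversion, which replaces $W(x)$ by $W(x)x^{-s}$ and integrates against a rapidly decreasing function of $s$.

\section{Background and auxiliary lemmas}

\subsection{Automorphic preliminaries}
Both $\lambda$ and $\tau$ are multiplicative and obey the Hecke relation
\begin{equation}\label{hecke}
\lambda(p^{i+j})=\lambda(p^i)\lambda(p^j)-\lambda(p^{i-1})\lambda(p^{j-1})\qquad(i,j\ge0).
\end{equation}
Differentiating $\sum_i\lambda(p^i)z^{i+1}=z/(1-\lambda(p)z+z^2)$ gives
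\begin{equation}\label{euler}
\sum_{i\ge0}\lambda(p^i)\tau(p^i)z^i=\frac{1-z^2}{(1-\lambda(p)z+z^2)^2}.
\end{equation}
We use the Rankin--Selberg bound, a weak form of the bounds of Deligne and Kim--Sarnak, and Weil's bound (see \cite{IK}):
\begin{equation}\label{std}
\sum_{n\le x}|\lambda(n)|^2\ll x,\qquad|\lambda(n)|\le\tau(n)n^{\frac14},\qquad|S(m,n;c)|\le\tau(c)(m,n,c)^{\frac12}c^{\frac12}.
\end{equation}

Let $G=\mathrm{PSL}_2(\mathbb R)$, viewed also as the real matrices of positive determinant modulo scalars, and let $\Gamma(1)=\mathrm{PSL}_2(\mathbb Z)$. Put
\[
\bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad\ba(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad\bl(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad[x,y,t]=\bn(x)\ba(y)\bl(t).
\]
The elements $[x,y,t]$ with $y>0$ fill $G$ up to a null set, and $dg=y^{-2}dx\,dy\,dt$ is a Haar measure. When $g$ acts on row vectors we take $\det g=1$. Derivatives on $G$ are taken along right translations. From representation theory we need only the following standard property of the Kirillov model.

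\begin{lemma}[{\cite[Sections 2.1, 2.3 and 4]{BH}}]\label{kir}
For each weight $W$ there is a smooth function $\phi$ on $\Gamma(1)\backslash G$ with
\[
\phi([x,y,0])=\sum_{m\ge1}\frac{\lambda(m)}{\sqrt m}W(my)e(mx).
\]
The function $\phi$ and each of its derivatives are bounded by a constant times a Sobolev norm of $W$.
\end{lemma}

\begin{lemma}\label{lat}
Let a plane lattice have covolume $Q$ and shortest nonzero vector of length $\ell$. The disc of radius $\rho$ about $0$ contains $O(\rho/\ell+\rho^2/Q)$ nonzero lattice points, of which $O(1+\rho^2/Q)$ are primitive.
\end{lemma}
\begin{proof}
The lattice lies on parallel lines at distance $Q/\ell\gg\ell$, with spacing $\ell$ on each. The line through $0$ gives at most $2\rho/\ell$ nonzero points, of which at most two are primitive. At most $2\rho\ell/Q$ other lines meet the disc. If any does, then $\rho\gg\ell$ and each gives $O(\rho/\ell)$ points.
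\end{proof}

\subsection{Functional equations}
Let $\chi$ be primitive modulo $q$ with $\chi(-1)=\sigma$. Put $\ve_\chi=q^{-1/2}\sum_x\chi(x)e(x/q)$, so that $\ve_\chi\ve_{\ol\chi}=\sigma$. The function $L(s,f\otimes\chi)$ has conductor $q^2$, and its gamma factor $L_\infty(s)$ depends only on $f$ and $\sigma$. Its root number is $\ve(f)\ve_\chi^2$ for holomorphic $f$ and $\sigma\ve(f)\ve_\chi^2$ for a Maa\ss\ form. Hence $L(s,f\otimes\chi)L(s,\ol\chi)^2$ has root number $\ve_\sigma=\sigma\ve(f)$ and $\ve_\sigma=\ve(f)$ respectively, and $\ve_1+\ve_{-1}=2\kappa_f$. The gamma factor $\gamma_\sigma(s)$ of this product is holomorphic for $\Re s>0$ and decays exponentially in vertical strips. By \cite[Theorem 5.3]{IK},
\begin{equation}\label{afe}
L(\tfrac12,f\otimes\chi)L(\tfrac12,\ol\chi)^2=\sum_{m,n}\frac{\lambda(m)\tau(n)}{\sqrt{mn}}\big(\chi(m)\ol\chi(n)+\ve_\sigma\ol\chi(m)\chi(n)\big)V_\sigma\Big(\frac{mn}{q^2}\Big),
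\end{equation}
where
\[
V_\sigma(x)=\frac1{2\pi i}\int_{(2)}\frac{\gamma_\sigma(\frac12+s)}{\gamma_\sigma(\frac12)}x^{-s}\frac{ds}s.
\]
For a weight $W$, which we omit from the notation, write
\[
\mathcal L_X(\chi)=\sum_m\frac{\lambda(m)\chi(m)}{\sqrt m}W\Big(\frac mX\Big),\qquad\mathcal D_X(\chi)=\sum_n\frac{\chi(n)}{\sqrt n}W\Big(\frac nX\Big).
\]

\begin{lemma}\label{dual}
Up to errors $O(q^{-100})$,
\[
\mathcal L_X(\chi)=\ve_\chi^2\sum_{m\le q^{2+\ve}/X}u_m\ol\chi(m),\qquad\mathcal D_X(\chi)=\ve_\chi\sum_{h\le q^{1+\ve}/X}v_h\ol\chi(h),
\]
where $u_m\ll|\lambda(m)|m^{-1/2}$ and $v_h\ll(X/q)^{1/2}$ depend on $\chi$ only through $\sigma$.
\end{lemma}
\begin{proof}
The second formula is Poisson summation. For the first, Mellin inversion and the functional equation give the complete dual sum, with
\[
u_m=\pm\frac{\lambda(m)}{\sqrt m}\frac1{2\pi i}\int\widetilde W(s)\frac{L_\infty(\frac12-s)}{L_\infty(\frac12+s)}\Big(\frac{mX}{q^2}\Big)^sds
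\]
on any line $\Re s\le0$. Take $\Re s=0$ to bound $u_m$, and move far to the left to truncate the sum.
\end{proof}

\subsection{The orthogonality formula}
Let $\Av$ denote the sum over primitive $\chi$ with $\chi(-1)=\sigma$, divided by $\vp^*(q)$. Recall that $\vp^*(q)=\sum_{d\mid q}\mu(q/d)\vp(d)\gg q^{1-\ve}$. For $(u,q)=1$,
\begin{equation}\label{orth}
\ssum_{\chi\bmod q}\chi(u)=\sum_{d\mid(q,u-1)}\mu\Big(\frac qd\Big)\vp(d),\qquad
\ssum_{\chi\bmod q}\ve_\chi\ol\chi(u)=\frac1{\sqrt q}\sum_{\substack{dr=q\\(d,r)=1}}\mu^2(r)\vp(d)e\Big(\frac{u\ol r}d\Big).
\end{equation}
The first formula is M\"obius inversion. To deduce the second, sum $e(x/q)$ over the units $x\equiv u\pmod d$, where $q=dr$. If a prime $p$ divides $(d,r)$, the shift $x\mapsto x+q/p$ shows that this sum vanishes. Otherwise it equals $\mu(r)e(u\ol r/d)$ by the Chinese remainder theorem. We pass to $\Av$ by inserting $\frac12(1+\sigma\chi(-1))$.

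\subsection{Hecke eigenvalues with coprimality}

\begin{lemma}\label{cop}
Let $d\mid q$. There are numbers $\varpi(k,l)$ such that, whenever $(m,d)=(n,d)$,
\[
\mathbf 1_{(mn,q)=1}\lambda(m)\tau(n)=\sum_{k,l\mid q^2}\varpi(k,l)\lambda(m/k)\tau(n/l).
\]
If $\varpi(k,l)\ne0$, then $k=\delta k'$ and $l=\delta l'$, where
\[
\delta\mid d,\qquad(k'l',d/\delta)=1,\qquad\varpi(k,l)\lle\delta^{\frac14}(k',q/d)^{\frac14}.
\]
\end{lemma}
\begin{proof}
By multiplicativity we may work at one prime $p\mid q$. Let $p^j\,\|\,d$, $p^u\,\|\,m$ and $p^v\,\|\,n$, and write $\lambda_i=\lambda(p^i)$, $\tau_i=\tau(p^i)$. If $j=0$, then $p\mid q/d$, and we multiply the identity $\mathbf 1_{u=0}=\lambda_u-\lambda_1\lambda_{u-1}+\lambda_{u-2}$ by its analogue for $\tau_v$.

If $j\ge1$, then either $u=v<j$ or $u,v\ge j$. Let $\sum\rho_iz^i$ be the reciprocal of \eqref{euler}, so that $\rho_i\ll p^{i/4}$. We have
\[
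\mathbf 1_{u=v=0}=\sum_{0\le i<j}\rho_i\Big\{\lambda_{u-i}\tau_{v-i}-(\lambda_{j-i}\lambda_{u-j}-\lambda_{j-i-1}\lambda_{u-j-1})(\tau_{j-i}\tau_{v-j}-\tau_{j-i-1}\tau_{v-j-1})\Big\}.
\]
Indeed, for $u=v<j$ the subtracted product vanishes and this is the definition of $\rho_i$. For $u,v\ge j$ each brace vanishes by \eqref{hecke}. Every term on the right has either $k=l=\delta=p^i$, or $\delta=p^j$ and $k',l'\in\{1,p\}$. The coefficients are $O(j^3\delta^{1/4})$.
\end{proof}

\section{Reduction of Theorem \ref{main}}

Define
\[
\mM_\sigma(a,b)=\Av\,\chi(\ol ab)\sum_{m,n}\frac{\lambda(m)\tau(n)}{\sqrt{mn}}\chi(m)\ol\chi(n)V_\sigma\Big(\frac{mn}{q^2}\Big).
\]
Insert \eqref{afe} into the moment and replace $\chi$ by $\ol\chi$ in the second part. This gives
\begin{equation}\label{halves}
M_{f,E}(q;a,b)=\sum_{\sigma=\pm1}\big(\mM_\sigma(a,b)+\ve_\sigma\mM_\sigma(b,a)\big).
\end{equation}
We shall prove that
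\begin{equation}\label{half}
\mM_\sigma(a,b)=\mathcal P(qab)\frac{c_{a,b}}{2\sqrt{ab}}+O\big(q^\ve\min\{1,\mR(a,b)\}\big).
\end{equation}
Write $a=q^\alpha$, $b=q^\beta$ and $\theta=\theta_f$. Then $\mR(a,b)=q^{-\eta_1}+q^{-\eta_2}$, with
\[
\eta_1=\frac{1-6\alpha}{20},\qquad\eta_2=\frac{1-2\theta-(6+4\theta)\beta}{22+16\theta}.
\]
If $a\le b$ and $\eta_2>0$, both terms of $\mR(b,a)$ are at most $q^{-\eta_2}$. Thus \eqref{half} implies both assertions of Theorem \ref{main}.

The error bound $O(q^\ve)$ in \eqref{half} is standard. On $\Re s=\ve$, the functions $L(\frac12+s,f\otimes\chi)$ and $L(\frac12+s,\ol\chi)^2$ have mean square $\lle(1+|s|)^{O(1)}$ over $\chi$, by their approximate functional equations and orthogonality. The definition of $V_\sigma$ and Cauchy--Schwarz then give $\mM_\sigma(a,b)\lle1$, and the main term is also $\lle1$. So we assume that $\eta_1,\eta_2>0$. In particular $\alpha,\beta<1/6$ and $\eta_1,\eta_2\le1/20$. Lowering $\theta$ now increases $\eta_2$, so by \eqref{std} we may take $0\le\theta\le1/4$.

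Apply \eqref{orth} to $\mM_\sigma(a,b)$. The solutions $m=ak$, $n=bk$ of $bm\equiv an\pmod d$ contribute
\[
\frac1{2\sqrt{ab}}\,\frac1{2\pi i}\int_{(2)}\mathcal Z(1+2s)\frac{\gamma_\sigma(\frac12+s)}{\gamma_\sigma(\frac12)}\Big(\frac{q^2}{ab}\Big)^s\frac{ds}s,
\]
where, by \eqref{euler},
\[
\mathcal Z(s)=\sum_{(k,q)=1}\frac{\lambda(ak)\tau(bk)}{k^s}=\frac{L(s,f)^2}{\zeta(2s)}\prod_{p\mid qab}\frac{(1-\lambda(p)p^{-s}+p^{-2s})^2}{1-p^{-2s}}\sum_{k\mid(ab)^\infty}\frac{\lambda(ak)\tau(bk)}{k^s}.
\]
Move the contour to $\Re s=-\frac14+\ve$, where $\mathcal Z(1+2s)\lle a^{1/4}(1+|s|)^{O(1)}$. The residue at $s=0$ is the main term of \eqref{half}, and the remainder is $\lle q^{-1/2}$.

In the other terms we use smooth dyadic partitions and separate the variables in $V_\sigma$. It remains to show that $E_{M,N}\lle\mR(a,b)$ for $M,N\ge1$ with $MN\lle q^2$, where
\[
E_{M,N}=\frac1{2\vp^*(q)}\sum_{j=0}^1\sigma^j\sum_{d\mid q}\mu\Big(\frac qd\Big)\vp(d)\sum_{\substack{d\mid bm-(-1)^jan\ne0\\(mn,q)=1}}\frac{\lambda(m)\tau(n)}{\sqrt{mn}}W_1\Big(\frac mM\Big)W_2\Big(\frac nN\Big)
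\]
with weights $W_1,W_2$. Each $n$ allows $O(1+M/d)$ values of $m$, so trivially
\begin{equation}\label{triv}
E_{M,N}\lle M^\theta(N/M)^{\frac12}(1+M/q).
\end{equation}

The balanced terms are measured by the quantity
\[
C=\max\{b^2M/N,\ a^2N/M\}.
\]
We prove the next theorem in Section \ref{secbal}.

\begin{theorem}\label{conv}
Let $a,b,d$ be any positive integers with $(ab,d)=1$, and let $M,N\ge1/2$. For either sign,
\[
A_d(a,b,M,N):=\sum_{d\mid bm\mp an\ne0}\frac{\lambda(m)\tau(n)}{\sqrt{mn}}W_1\Big(\frac mM\Big)W_2\Big(\frac nN\Big)\lle\frac1d\big(C(C+d)(d^2+MN)\big)^{\frac14}.
\]
\end{theorem}

\begin{theorem}\label{bal}
If $MN\lle q^2$, then $E_{M,N}\lle(C/q)^{1/4}+(C/q)^{1/2}$.
\end{theorem}
\begin{proof}
The congruence in $E_{M,N}$ forces $(m,d)=(n,d)$. By Lemma \ref{cop}, the innermost sum equals
\[
\sum_{k,l\mid q^2}\frac{\varpi(k,l)}{\delta\sqrt{k'l'}}A_{d/\delta}\Big(al',bk',\frac Mk,\frac Nl\Big).
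\]
Terms with $M/k<1/2$ or $N/l<1/2$ vanish. Theorem \ref{conv} applies to the others, with $Ck'l'$ in place of $C$. Writing $r=(k',q/d)$, we find that each term is
\[
\lle\frac1d\Big(C(C+d)\Big(rd^2+\frac{rMN}{k'l'}\Big)\Big)^{\frac14}\lle\frac1d\big(C(C+q)q^2\big)^{\frac14}.
\]
Now multiply by $\vp(d)/\vp^*(q)$ and sum over the $\lle1$ triples $d,k,l$.
\end{proof}

\section{Balanced terms and Poincar\'e series}\label{secbal}

\subsection{Norms of Poincar\'e series}
Let $\Gamma$ be the image of $\Gamma_0(Q)$ in $G$, and let $\Gamma_\infty=\bn(\mathbb Z)$. Norms and inner products refer to $L^2(\Gamma\backslash G,dg)$. For $(n,Q)=1$, the Hecke operators
\[
T_nF(g)=\frac1{\sqrt n}\sum_{n_1n_2=n}\ \sum_{j\bmod n_2}F\left(\begin{pmatrix}n_1&j\\0&n_2\end{pmatrix}g\right)
\]
are self-adjoint and satisfy $T_mT_n=\sum_{j\mid(m,n)}T_{mn/j^2}$. For a function $F$ on $\Gamma\backslash G$, write
\[
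F_h(y,t)=\int_0^1F([x,y,t])e(-hx)\,dx.
\]

Fix $\omega>0$. Fix also functions $w,v$ of total variation at most $1$ on $\mathbb R$, supported in $[1/2,4]$ and $[0,1]$ respectively. For $h\ge1$ put
\[
\Psi_h([x,y,t])=\Big(\frac\omega h\Big)^{\frac12}e(hx)w\Big(\frac{hy}\omega\Big)v(t),\qquad P_h(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Psi_h(\gamma g).
\]
The $\Psi_h$ are orthogonal on $\Gamma_\infty\backslash G$, with norms $O(1)$. Each $P_h$ is bounded and compactly supported on $\Gamma\backslash G$, and unfolding gives
\begin{equation}\label{unfold}
\langle F,P_h\rangle=\Big(\frac h\omega\Big)^{\frac12}\iint F_h\Big(\frac{\omega y}h,t\Big)\ol{w(y)v(t)}\,\frac{dy\,dt}{y^2}.
\end{equation}

\begin{lemma}\label{poin}
We have $T_nP_k=P_{nk}$ whenever $(n,kQ)=1$. Moreover,
\begin{gather}
\|P_h\|^2\lle1+\frac{\sqrt{h\,(h,Q)}}{\omega Q},\label{one}\\
\Big\|\sum_{h\le H}\beta_hP_h\Big\|^2\ll\Big(1+\frac H{\omega Q}\Big)\sum_{h\le H}|\beta_h|^2\qquad(\beta_h\in\mathbb C).\label{many}
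\end{gather}
\end{lemma}
\begin{proof}
Only divisors $n_1$ of $k$ contribute to the $k$-th Fourier coefficient of $T_nF$. For $(n,k)=1$ this gives $(T_nF)_k(y,t)=\sqrt n\,F_{nk}(y/n,t)$. Hence $\langle T_nF,P_k\rangle=\langle F,P_{nk}\rangle$ for all $F$, by \eqref{unfold}, and the first assertion follows.

If $\gamma\in\Gamma$ has bottom row $(c,j)$ with $c>0$, and $u=cx+j$, then
\[
\gamma[x,y,t]\in\Gamma_\infty\Big[\frac{\ol j}c-\frac1{cu},\ \frac y{u^2},\ t+\frac{cy}u\Big].
\]
Grouping $j$ into classes modulo $c$, we find that $(h/\omega)^{1/2}(P_h)_h(\omega y/h,t)$ equals
\[
w(y)v(t)+\sum_{Q\mid c}\frac{S(h,h;c)}c\int_{\mathbb R}e\Big(-\frac hc\Big(u+\frac1u\Big)\Big)w\Big(\frac y{u^2}\Big)v\Big(t+\frac{c\omega y}{hu}\Big)du.
\]
Let $w(y)v(t)\ne0$. Then the integrand vanishes unless $|u|\asymp1$ and $c\ll h/\omega$. On each half-line the arguments of $w$ and $v$ are monotonic in $u$, so the amplitude has variation $O(1)$. The phase has second derivative of size $h/c$, so the integral is $O((c/h)^{1/2})$ by the second derivative test. Weil's bound and \eqref{unfold} now give
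\[
\|P_h\|^2\ll1+h^{-\frac12}\sum_{Q\mid c,\ c\ll h/\omega}\tau(c)(h,c)^{\frac12}.
\]
This proves \eqref{one}, since $(h,Qc')\le(h,Q)(h,c')$ and $\sum_{c'\le x}(h,c')\le\tau(h)x$.

Finally, $\Psi=\sum_{h\le H}\beta_h\Psi_h$ is supported where $y\gg\omega/H$ and $0\le t\le1$. There the bottom row $y^{-1/2}(t,1)$ of $[x,y,t]$ has length $O((H/\omega)^{1/2})$. As $\gamma$ runs over $\Gamma_\infty\backslash\Gamma$, the bottom rows of $\gamma g$ are distinct primitive vectors of the lattice $(Q\mathbb Z\times\mathbb Z)g$. By Lemma \ref{lat}, the sum $\sum_\gamma\Psi(\gamma g)$ has $O(1+H/(\omega Q))$ nonzero terms. Apply Cauchy--Schwarz to this sum, unfold, and use the orthogonality of the $\Psi_h$. This gives \eqref{many}.
\end{proof}

\begin{lemma}\label{key}
If $(d,Q)=1$ and $|\alpha_r|\le1$, then
\[
\Big\|\sum_{r\le R}\alpha_rP_{dr}\Big\|^4\lle R^2\Big(1+\frac d{\omega Q}\Big)\Big(1+\frac{R^2}{\omega Q}\Big).
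\]
\end{lemma}
\begin{proof}
The factor $k=(r,(dQ)^\infty)$ takes $\lle1$ values, so we may fix it. Write $k=k_1k_2$ with $k_1\mid Q^\infty$ and $k_2\mid d^\infty$, and put
\[
D=dk_2,\qquad P=P_{k_1},\qquad B=\sum_{r\le R/k,\ (r,dQ)=1}\alpha_{kr}T_r.
\]
By Lemma \ref{poin} our sum is $T_DBP$. Since the Hecke operators commute and are self-adjoint,
\[
\|T_DBP\|^2=\langle T_D^2P,B^*BP\rangle\le\|T_D^2P\|\,\|B^*BP\|.
\]
We have $T_D^2P=\sum_{j\mid D}P_{k_1j^2}$, so \eqref{one} gives $\|T_D^2P\|^2\lle1+kd/(\omega Q)$. Also $B^*BP=\sum_{l\le(R/k)^2}\beta_lP_{k_1l}$, where
\[
|\beta_l|\le\#\{(j,s_1,s_2):s_1s_2=l,\ js_1\le R/k,\ js_2\le R/k\}\le\frac{\tau(l)R}{k\sqrt l}.
\]
Thus \eqref{many} gives $\|B^*BP\|^2\lle(R/k)^2(1+R^2/(\omega Q))$. Multiply the two bounds.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}
Put $Q=ab$, $X=\max\{bM,aN\}$ and $Z=\min\{bM,aN\}$. Then
\begin{equation}\label{CX}
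C=QX/Z,\qquad X^2=CMN.
\end{equation}

\emph{The automorphic function.}
By a dyadic partition of $n_1$, the function $\tau(n)n^{-1/2}W_2(n/N)$ is a sum of $\lle1$ functions
\[
N^{-\frac12}\sum_{n_1n_2=n}\Omega\Big(\frac{n_1}{\Delta\sqrt N},\frac{\Delta n_2}{\sqrt N}\Big),
\]
where $\Omega$ is smooth, supported in $[1/4,4]^2$, and has bounded derivatives. We treat one of them. Interchanging $n_1$ and $n_2$ if necessary, we have $\Delta\le1$. Define
\[
\Phi(u_1,u_2)=\int\Omega(u_1,\xi)e(\mp\xi u_2)\,d\xi,\qquad\Theta(g)=\frac1\Delta\sum_{0\ne\mathbf v\in\mathbb Z^2}\Phi\Big(\frac{\mathbf vg}\Delta\Big).
\]
Then $\Theta$ is a function on $\Gamma(1)\backslash G$. Since $\Phi(0)=0$, Poisson summation in the second coordinate of $\mathbf v$ gives
\[
\Theta([x,y,0])=\sqrt y\sum_{n_1,n_2}\Omega\Big(\frac{n_1\sqrt y}\Delta,\Delta n_2\sqrt y\Big)e(\mp n_1n_2x).
\]
Let $\ell(g)\ll1$ be the length of the shortest nonzero vector of $\mathbb Z^2g$. As $\Phi$ is a Schwartz function, Lemma \ref{lat} with $\rho=2^j\Delta$, $j\ge0$, shows that $\Theta(g)\ll\ell(g)^{-1}+\Delta\ll\ell(g)^{-1}$. The derivatives of $\Theta$ have the same form, with other Schwartz functions, and so obey the same bound.

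Take $\phi$ from Lemma \ref{kir} with $W=W_1$, and set
\[
F(g)=\phi\Big(\ba(b)\,g\,\ba\Big(\frac Z{bM}\Big)\Big)\,\Theta(g^*),\qquad g^*=\ba(a)\,g\,\ba\Big(\frac Z{aN}\Big).
\]
This function is $\Gamma$-invariant, because conjugation by $\ba(a)$ or $\ba(b)$ carries $\Gamma$ into $\Gamma(1)$. Moreover
\[
F([x,1/Z,0])=\phi([bx,1/M,0])\,\Theta([ax,1/N,0]).
\]
So we must bound the sum of $F_h(1/Z,0)$ over multiples $h$ of $d$ with $0<|h|\le4X$. Replacing $F$ by $\ol F$ changes the sign of $h$. It therefore suffices to consider
\[
S=\sum_{H<h\le2H,\ d\mid h}F_h(1/Z,0),\qquad\tfrac12\le H\ll X.
\]

\emph{Its mean square.}
Let $\mathcal A$ and $\mathcal N$ be the derivatives along $\ba(e^t)$ and $\bl(t)$. Let $F'$ denote any of the functions $\mathcal N^i\mathcal A^jF$ with $i\le1$ and $j\le3$. We have $\bl(t)\ba(y)=\ba(y)\bl(yt)$, and both right translations in $F$ have $y\le1$. Hence $F'(g)\ll\ell(g^*)^{-1}$.

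Let $\mathcal S$ be the image in $\Gamma\backslash G$ of the elements $g=[x,y,t]$ with $1/4\le yZ\le4$ and $0\le t\le1$. For these $g^*=[ax,yZ/N,tZ/(aN)]$, so $\ell(g^*)\gg N^{-1/2}$. On the usual fundamental domain of $\Gamma(1)$, the function $\ell^{-2}$ is the imaginary part. The substitution $g\mapsto g^*$ therefore gives
\begin{equation}\label{L2}
\int_{\mathcal S}|F'|^2dg\ll[\Gamma(1):\Gamma]\int_{1\ll y\ll N}y\,\frac{dy}{y^2}\lle Q.
\end{equation}

\emph{Passage to inner products.}
Put $\omega=H/Z$ and $R=2H/d$. Fix a smooth function $w_0$ supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. Mellin inversion at $y=h/H$ and integration by parts give
\[
F_h\Big(\frac1Z,0\Big)=\frac1{2\pi}\int_{\mathbb R}\frac{(h/H)^{is}}{(1+is)^3}\int_0^\infty y^{-is}\,(1+y\partial_y)^3\Big\{w_0(y)F_h\Big(\frac{\omega y}h,0\Big)\Big\}\frac{dy}y\,ds.
\]
When $y\partial_y$ falls on the Fourier coefficient, it replaces $F$ by $\mathcal AF$. To each $K=\mathcal A^jF$ we apply
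\[
K_h(y,0)=\int_0^1\big(K_h(y,t)-(1-t)(\mathcal NK)_h(y,t)\big)\,dt.
\]
For each $s$ we obtain $O(1)$ integrals of the shape \eqref{unfold}, with $F'$ in place of $F$. The functions $w$ and $v$ in them do not depend on $h$, and have variation $O(1+|s|)$ and $O(1)$ respectively. The factor $(1+is)^{-3}$ pays for normalizing them, so
\[
S\ll Z^{-\frac12}\sup\Big|\Big\langle F',\sum_{R/2<r\le R}\alpha_rP_{dr}\Big\rangle\Big|,
\]
where the supremum is over $F'$, $w$, $v$ and $|\alpha_r|\le1$. These $P_{dr}$ are supported in $\mathcal S$. By Cauchy--Schwarz, \eqref{L2}, Lemma \ref{key} and the relation $R/Z=2\omega/d$,
\[
|S|^4\lle\frac{Q^2R^2}{Z^2}\Big(1+\frac d{\omega Q}\Big)\Big(1+\frac{R^2}{\omega Q}\Big)\ll\frac{(\omega Q+d)(\omega Q+R^2)}{d^2}.
\]
By \eqref{CX} we have $\omega Q\ll C$ and $R^2\ll CMN/d^2$. This proves Theorem \ref{conv}. \qed

\section{Unbalanced terms}

\begin{lemma}\label{bil}
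Let $(c,q)=1$, $L\ge1$ and $1\le H\lle q$. Suppose that $\sum_{l\le L}|\alpha_l|^2\lle1$ and $\beta_h\lle H^{-1/2}$. Then
\begin{align}
\Av\,\ve_\chi^2\sum_{l\le L}\alpha_l\ol\chi(cl)&\lle\Big(\frac Lq\Big)^{\frac12},\label{lin}\\
\Av\,\ve_\chi\sum_{l\le L}\sum_{h\le H}\alpha_l\beta_h\ol\chi(cl)\chi(h)&\lle\Big(\frac Lq\Big)^{\frac12}+\Big(\frac Hq\Big)^{\frac14}+\min\Big\{\frac1H,\frac{LH}q\Big\}^{\frac12}.\label{bilin}
\end{align}
\end{lemma}
\begin{proof}
We may suppose that both sequences are supported on integers prime to $q$. By \eqref{orth}, for $(u,q)=1$ the average $\Av\ve_\chi\ol\chi(u)$ is a combination of $\lle1$ terms $e(c'u/d)$, where $d\mid q$ and $(c',d)=1$, with coefficients $\lle dq^{-3/2}$. Opening a second Gauss sum turns each such term into $q^{-1/2}S(1,c'uq/d;q)\lle1$. Hence $\Av\ve_\chi^2\ol\chi(u)\lle q^{-1/2}$, which gives \eqref{lin}.

Let $\mathcal B$ be the left side of \eqref{bilin}. Trivially $\mathcal B\lle(LH/q)^{1/2}$, so it is enough to prove that
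\begin{equation}\label{goal}
|\mathcal B|^2\lle L/q+(H/q)^{\frac12}+1/H.
\end{equation}
Apply Cauchy--Schwarz in $l$. Then majorize the interval by $U(l/L)$, where $U\ge0$ and $\widehat U$ is supported in $[-1,1]$, and use Poisson summation. For some $d\mid q$ and $(c',d)=1$ we obtain
\[
|\mathcal B|^2\lle\frac{d^2}{q^3}\sum_{l\le L}\Big|\sum_{h\le H}\beta_he\Big(\frac{c'l\ol h}d\Big)\Big|^2\lle\frac{d^2L}{q^3H}\sum_{|r|\le d/L}J(\ol{c'}r),
\]
where $J(s)$ counts the pairs $h_1,h_2\le H$, prime to $d$, with $\ol h_1-\ol h_2\equiv s\pmod d$. Always $J(s)\le H(1+H/d)$. If $H\ge d$, this gives $|\mathcal B|^2\lle(L+H)/q$, which suffices.

Let $H<d$. Dirichlet's approximation theorem provides integers $u,v$ with
\[
su\equiv v\pmod d,\qquad1\le u\le\sqrt{dH},\qquad|v|\le\sqrt{d/H}.
\]
Suppose that $(s,d)<\sqrt{d/H}$, which forces $v\ne0$. A pair counted by $J(s)$ satisfies $vh_1h_2+uh_1-uh_2=jd$ for some $|j|\le2H^{3/2}d^{-1/2}$, that is,
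\[
(vh_1-u)(vh_2+u)=vjd-u^2.
\]
If the right side is nonzero, the divisor bound leaves $\lle1$ pairs. If it is zero, one of $h_1,h_2$ is determined, and the congruence determines the other. Thus $J(s)\lle1+H^{3/2}d^{-1/2}$.

For $r=0$, and for the $\lle\sqrt{dH}/L$ nonzero $r$ with $(r,d)\ge\sqrt{d/H}$, we use $J\ll H$. Altogether
\[
\sum_{|r|\le d/L}J(\ol{c'}r)\lle H+\frac{d+H^{3/2}d^{1/2}}L,
\]
and \eqref{goal} follows.
\end{proof}

We now finish the proof of Theorem \ref{main}. Write $N=q^\nu$, and put
\begin{align*}
\eta&=\eta_1,\quad q^\xi=N/M\qquad\text{if }aN\ge bM\quad\text{(first case)},\\
\eta&=\eta_2,\quad q^\xi=M/N\qquad\text{if }aN<bM\quad\text{(second case)}.
\end{align*}
We show that $E_{M,N}\lle q^{-\eta}$. Theorem \ref{bal} does this when $C\le q^{1-4\eta}$. So we may assume, in the two cases respectively, that
\begin{equation}\label{xi}
\xi\ge1-2\alpha-4\eta,\qquad\xi\ge1-2\beta-4\eta.
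\end{equation}
In both cases $\xi\ge2/3$. As $a,b<q^{1/6}$, the equation $bm=an$ has no solution in our range, so \eqref{orth} turns $E_{M,N}$ back into an average over characters. We open $\tau(n)$, use dyadic partitions and separate variables. It then suffices to bound
\[
\mathcal T=\Av\,\chi(\ol ab)\,\mathcal L_M(\chi)\mathcal D_{N_1}(\ol\chi)\mathcal D_{N_2}(\ol\chi),\qquad1\le N_1\le N_2,\quad N_1N_2\asymp N.
\]

In the first case we begin by replacing $\chi$ with $\ol\chi$. We apply Lemma \ref{dual} to the factors listed below, and merge all variables carrying $\ol\chi$ into one variable $l$. Its coefficients satisfy $\sum|\alpha_l|^2\lle1$, by \eqref{std} and the divisor bound. Lemma \ref{bil} then applies as follows. Lengths are given up to factors $q^\ve$, and $\mathcal T$ is negligible if a dual sum is empty.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l|c}
\text{case}&\text{factors dualized}&L&H&\text{estimate}\\\hline
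\text{first}&\mathcal D_{N_1},\ \mathcal D_{N_2}&q^2M/N&&\eqref{lin}\\
\text{first}&\mathcal D_{N_2}&qM/N_2&N_1&\eqref{bilin}\\
\text{second}&\mathcal L_M&q^2N/M&&\eqref{lin}\\
\text{second}&\mathcal L_M,\ \mathcal D_{N_2}&q^2N_1/M&q/N_2&\eqref{bilin}
\end{array}
\]
In both cases \eqref{lin} gives $\mathcal T\lle q^{(1-\xi)/2}$. We may therefore assume that $\xi\le1+2\eta$.

\emph{The first case.} Here $N_1\ll(MN)^{1/4}q^{\xi/4}\lle q^{3/4+\eta/2}\le q^{1-4\eta}$. So \eqref{bilin} gives
\[
\mathcal T\lle(M/N_2)^{\frac12}+q^{-\eta}+\min\{N_1^{-1},N_1^2q^{-\xi}\}^{\frac12}.
\]
The last term is at most $q^{-\xi/6}\le q^{-1/9}$. For the first term, \eqref{xi} and the definition of $\eta_1$ give
\[
M/N_2\ll(MN)^{\frac14}q^{-\frac34\xi}\lle q^{-\frac14+\frac32\alpha+3\eta}=q^{-2\eta}.
\]

\emph{The second case.} If $M\le q$, then \eqref{triv} gives $E_{M,N}\lle q^{\theta-\xi/2}\le q^{-1/12}$. If $M>q$, it gives $E_{M,N}\lle M^\theta\sqrt{MN}/q$, which suffices unless
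\begin{equation}\label{nu}
(2+2\theta)\nu\ge2-2\eta-(1+2\theta)\xi.
\end{equation}
Assume \eqref{nu}. By \eqref{bilin},
\[
\mathcal T\lle\Big(\frac{qN_1}M\Big)^{\frac12}+N_2^{-\frac14}+\Big(\frac{N_2}q\Big)^{\frac12}\ll q^{\frac12(1-\xi-\frac\nu2)}+q^{-\frac\nu8}+\Big(\frac Nq\Big)^{\frac12}.
\]
The last term is $\lle q^{-1/6}$, since $N\lle q^{1-\xi/2}$. For the middle term, \eqref{nu} and $\xi\le1+2\eta$ give
\[
(2+2\theta)\nu\ge1-2\theta-(4+4\theta)\eta\ge(18+12\theta)\eta,
\]
so $\nu\ge8\eta$. For the first term, \eqref{nu}, \eqref{xi} and the definition of $\eta_2$ give
\[
(4+4\theta)\Big(\xi+\frac\nu2\Big)\ge2-2\eta+(3+2\theta)(1-2\beta-4\eta)=(4+4\theta)(1+2\eta).
\]

Thus $\mathcal T\lle q^{-\eta}$ in both cases. This proves \eqref{half}, and with it Theorem \ref{main}. \qed

\end{document}
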